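# The Hamilton–Jacobi limit of kinetic KPP equations: arbitrary collision operators and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Hamilton–Jacobi limit of the kinetic Fisher–KPP equation for an arbitrary Markov collision operator. Velocities may be unbounded, and no eigenfunction, coercivity or irreducibility is assumed. The Hamiltonian is given by a renewal formula and is always convex. Under a gap condition we prove convergence at the rate $\varepsilon\log(1/\varepsilon)$. This condition holds in the setting of Bouin's theorem and for the Gaussian Fokker–Planck operator. The rate is optimal, and without the gap condition convergence can be arbitrarily slow.

## 1. Introduction

### 1.1 Known results

Consider
$$\partial_t f+v\cdot\nabla_x f=Lf+r\rho\,(M-f),\qquad \rho=\int_V f\,dv,\tag{1}$$
where $L$ conserves mass and $LM=0$. Write $f(t/\varepsilon,x/\varepsilon,v)=M(v)e^{-\varphi^\varepsilon(t,x,v)/\varepsilon}$.

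Extending [2], Bouin [1, Theorem 4] proved that $\varphi^\varepsilon$ converges locally uniformly to the solution of $\min\{\partial_t\varphi+\mathcal H(\nabla\varphi)+r,\varphi\}=0$. He assumes a $v$-independent initial phase and:

- (H0) $V$ is bounded;
- (H1) a maximum principle;
- (H2) a maximum principle for the operator differentiated in $v$;
- (H3) a coercivity condition;
- (H4) a spectral problem has a positive eigenfunction $Q_p$ with eigenvalue $\mathcal H(p)$, both smooth in $p$.

His proof uses that the corrector $\log(Q_p/M)$ is bounded, locally uniformly in $p$. We regard this as part of (H4). He leaves open the convexity of $\mathcal H$ and the case of unbounded velocities, notably the Fokker–Planck operator.

Later work treats particular operators. Caillerie [3] removed (H4) for the BGK operator $Lf=M\rho-f$ with $r=0$ and $V$ compact, and added a force term in [4]. Bouin and Caillerie [5] treated BGK with $r>0$, compact $V$ and $v$-dependent data. They left general operators $Pf-\Sigma f$ as an open question. Space-dependent relaxation operators are studied in [6]. The Gaussian BGK model, which accelerates and needs another scaling, is studied in [7]. We do not address these last two problems.

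To my knowledge, no rate of convergence was known for these kinetic limits. For vanishing viscosity with uniformly convex Hamiltonians, the optimal rate $\varepsilon\log(1/\varepsilon)$ is proved in [8].

### 1.2 Setting

Let $V\subset\mathbb R^n$ be a Borel set. Let $\mu$ be a probability measure on $V$ with $m_1=\int|v|\,d\mu<\infty$ and mean $\bar v$. Let $A$ generate a conservative Markov process $(V_t)$ on $V$, with càdlàg paths and invariant measure $\mu$. This is the probabilistic form of (H1), mass conservation and $LM=0$. We assume nothing else about $A$. We study
$$\partial_t g+v\cdot\nabla_x g=Ag+\kappa(\rho-g)+r\rho(1-g),\qquad \rho=\int g\,d\mu,\tag{2}$$
where $\kappa,r\ge0$ and $b:=\kappa+r>0$.

Equation (1) is the case $g=f/M$, $\mu=M\,dv$, $Ag=L(Mg)/M$, $\kappa=0$. The parameter $\kappa$ also allows $r=0$ when $L$ contains a BGK part. The case $b=0$ is treated in Section 8.

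Put $X_t=\int_0^tV_s\,ds$. For a Borel function $u$ with values in $[0,1]$, set $u_s=u(t-s,x-X_s)$, $D_s=\exp\big(-\int_0^s(\kappa+ru_\sigma)d\sigma\big)$, and
$$\mathcal T[u](t,x,v)=\mathbb E_v\Big[D_t\,g_0(x-X_t,V_t)+b\int_0^tD_su_s\,ds\Big].$$
A solution of (2) with datum $0\le g_0\le1$ means a mild solution, $g=\mathcal T[\rho]$. Bounded classical solutions are mild by the Feynman–Kac formula.

**Data.** We take $g_0=\exp(-\psi(\varepsilon x,v)/\varepsilon)$, where $\psi\ge0$ is Borel and $\ell$-Lipschitz in $x$, with $\ell>0$. We assume that $\varphi_0(x):=\inf_v\psi(x,v)$ is also the $\mu$-essential infimum. This is automatic if $\psi$ is continuous and $V\subset\operatorname{supp}\mu$. The data are *well prepared* if $\psi=\varphi_0$. Put
$$\varphi^\varepsilon(t,x,v)=-\varepsilon\log g(t/\varepsilon,x/\varepsilon,v),\qquad \rho^\varepsilon(t,x)=\rho(t/\varepsilon,x/\varepsilon).$$

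**The limit.** Let $k_p(t,v)=e^{-\kappa t}\,\mathbb E_ve^{p\cdot X_t}$ and $\bar k_p(t)=\int k_p(t,v)\,d\mu$. Define
$$\Phi(\lambda,p)=b\int_0^\infty e^{-\lambda t}\bar k_p(t)\,dt,\qquad \Lambda(p)=\inf\{\lambda\in\mathbb R:\Phi(\lambda,p)\le1\},\tag{3}$$
with $\inf\emptyset=+\infty$. Writing $\Lambda^*$ for the Legendre transform, set
$$J(t,x)=\inf_q\{\varphi_0(x-tq)+t\Lambda^*(q)\},\qquad \varphi=\max(J,0).$$

Call $W\subset V$ *admissible* if:

- (A1) $\inf_{v\in W}\pi(v)>0$, where $\pi(v)=\int_0^1\mathbb P_v(|X_s|\le1)\,ds$;
- (A2) $\sup_{v\in W,\,t\ge0}e^{-\lambda t}k_p(t,v)<\infty$ whenever $\lambda>\Lambda(p)$.

### 1.3 Results

**Theorem 1 (convergence).** *Suppose that $\Lambda$ is finite near $0$, which holds if $V$ is bounded, or that $\varphi_0(x)\to\infty$ as $|x|\to\infty$. Let $I\subset(0,\infty)$ be a compact interval and $\Omega\subset\mathbb R^n$ a closed ball.*

*(a) For every $\delta>0$, we have $|\varphi^\varepsilon-\varphi|\le\delta$ for all $x\in\Omega$ and all $(t,v)\in I\times V$ outside a set whose $dt\otimes\mu$-measure tends to $0$ with $\varepsilon$.*

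*(b) If $W$ is admissible, then $\varphi^\varepsilon\to\varphi$ uniformly on $I\times\Omega\times W$. For bounded $V$, admissibility is also necessary for this to hold for all data and all $I,\Omega$.*

*(c) $\Lambda$ is convex and lower semicontinuous, and $\varphi$ is a continuous viscosity solution of*
$$\min\{\partial_t\varphi+\Lambda(\nabla\varphi),\ \varphi\}=0\qquad(t>0).$$
*If $\Lambda$ is finite everywhere, $\varphi$ is the unique Lipschitz solution with $\varphi(0,\cdot)=\varphi_0$.*

**Theorem 2 (rate).** *Let $W\subset V$. Suppose there are $\ell'>\ell$, $\delta_0>0$ and $C$ such that $\Lambda$ is bounded on $\{|p|\le\ell'\}$ and*
$$\bar k_p(t)+\sup_{v\in W}k_p(t,v)\le Ce^{(\Lambda(p)-\delta_0)t}\qquad(|p|\le\ell',\ t\ge0).\tag{G}$$
*Then there is $C'$ such that, for all well-prepared $\ell$-Lipschitz data,*
$$|\varphi^\varepsilon(t,x,v)-\varphi(t,x)|\le C'\varepsilon\log(2+t/\varepsilon)$$
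*for all $\varepsilon>0$, $t\ge0$, $x\in\mathbb R^n$ and $v\in W$. The same bound holds with $-\varepsilon\log\rho^\varepsilon$ in place of $\varphi^\varepsilon$.*

**Theorem 3 (sharpness).** *(a) Suppose $\mu$ is not carried by an affine hyperplane, and let $\psi=r+\ell|x|$. For every $A$, every $W$ with $\mu(W)>0$, and small $\varepsilon$,*
$$\sup_{|x-\bar v|\le1,\ v\in W}\big(\varphi^\varepsilon(1,x,v)-\varphi(1,x)\big)\ge\tfrac n2\,\varepsilon\log(1/\varepsilon)-C\varepsilon .$$

*(b) Let $r\ge0$, and let $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. There are a BGK model on $[-1,1]$, well-prepared Lipschitz data and $\varepsilon_j\to0$ with $\sup_v\varphi^{\varepsilon_j}(1,2,v)-\varphi(1,2)\ge\omega(\varepsilon_j)$.*

**Corollary 4 (the front).** *Let $r>0$. In Theorem 1, $\rho^\varepsilon\to1$ locally uniformly in $\{J<0\}$. In Theorem 2, for each $\theta\in(\frac12,1)$ there is $C$ such that $\rho^\varepsilon\ge\theta$ where $J\le-C\varepsilon\log(2+t/\varepsilon)$, and $\rho^\varepsilon\le1-\theta$ where $J\ge C\varepsilon\log(2+t/\varepsilon)$.*

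**What is new.** For $r>0$, Theorem 1(a) removes (H0), (H2), (H3) and (H4) together. Section 7 deduces the following uniform statements.

- Under (H0), (H1) and (H4) alone, $\mathcal H=\Lambda-r$ is convex. The convergence in [1] then holds uniformly in $(x,v)$, at the optimal rate.
- Locally uniform convergence holds for general bounded scattering kernels, with no eigenfunction. This answers the question in [5] for such kernels.
- It also holds for Fokker–Planck operators on $\mathbb R^n$ with any smooth positive equilibrium of finite first moment. For the Gaussian equilibrium we get the optimal rate.

**Method and credit.** We use a renewal inequality for $\rho$ instead of perturbed test functions. Formulas like (3) are classical for spreading speeds in integral equations and branching random walks [9, 10]. They also appear in [4], and in the large deviations of processes with resetting [11], which correspond to our linearized equation. The formula $\max(J,0)$ goes back to Freidlin [12]; see also [13]. The main step here is Proposition 9, a lower bound for the nonlinear equation with only polynomial loss.

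Below, $c$ and $C$ are positive constants that may change from line to line.

## 2. The Hamiltonian and the limit equation

Define a measure on $(0,\infty)\times\mathbb R^n$ by
$$K(ds,dy)=be^{-\kappa s}\,\mathbb P_\mu(X_s\in dy)\,ds,$$
so that $\Phi(\lambda,p)=\int e^{-\lambda s+p\cdot y}dK$.

The function $\Phi$ is convex. It is lower semicontinuous by Fatou's lemma, and strictly decreasing in $\lambda$ where finite. Hence the epigraph of $\Lambda$ is the closed convex set $\{\Phi\le1\}$, and $\Phi(\lambda,p)<1$ for $\lambda>\Lambda(p)$.

Stationarity gives $\mathbb E_\mu X_s=s\bar v$ and $\mathbb E_\mu|X_s|\le m_1s$. By Jensen's inequality $\Lambda(p)\ge r+p\cdot\bar v$, with equality at $p=0$. Thus $\Lambda^*\ge-r=\Lambda^*(\bar v)$, and
$$-rt\le J(t,x)\le\varphi_0(x)+\ell|\bar v|t.\tag{4}$$
If $|v|\le v_{\max}$ on $V$, then $\Lambda(p)\le r+v_{\max}|p|$, so $\Lambda^*(q)=\infty$ for $|q|>v_{\max}$.

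**Truncation.** For $R\ge1$, let $K_R$ be the restriction of $K$ to $\{s\le R,\ |y|\le R\}$. It is nonzero because $X_s\to0$ as $s\to0$. Let $\Phi_R$ be its transform, and let $\Lambda_R(p)$ be the unique root of $\Phi_R(\cdot,p)=1$. Then $\Lambda_R$ is finite and convex, and it is smooth by the implicit function theorem.

Moreover $\Lambda_R\uparrow\Lambda$. Indeed $\Lambda_R\le\Lambda$, and if $\lambda=\sup_R\Lambda_R(p)$ is finite, monotone convergence gives $\Phi(\lambda,p)\le1$. Let $J_R$ be defined like $J$, with $\Lambda_R$ in place of $\Lambda$.

**Lemma 5.** *Let $\Gamma:\mathbb R^n\to(-\infty,\infty]$ be convex and lower semicontinuous, with $\Gamma(0)<\infty$. For $t>0$,*
$$\inf_q\{\varphi_0(x-tq)+t\Gamma^*(q)\}=\inf_y\max_{|p|\le\ell}\{\varphi_0(y)+p\cdot(x-y)-t\Gamma(p)\}.\tag{5}$$
*If $\Gamma$ is finite and $C^1$, the left infimum is attained at some $q=\nabla\Gamma(p)$ with $|p|\le\ell$.*

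*Proof.* The function $F(q)=\inf_{q'}\{\Gamma^*(q')+\ell|q-q'|\}$ is finite and convex. Its conjugate equals $\Gamma$ on $\{|p|\le\ell\}$ and $+\infty$ elsewhere. So $F(q)=\max_{|p|\le\ell}\{p\cdot q-\Gamma(p)\}$. Since $\varphi_0$ is $\ell$-Lipschitz, replacing $\Gamma^*$ by $F$ does not change the left side of (5). This proves (5).

If $\Gamma$ is finite, $\Gamma^*$ is coercive and a minimizer $q$ exists. Minimality gives $\Gamma^*(q')+\ell|q-q'|\ge\Gamma^*(q)$ for all $q'$, that is, $F(q)=\Gamma^*(q)$. So the supremum defining $\Gamma^*(q)$ is attained at some $|p|\le\ell$, and $q=\nabla\Gamma(p)$. ∎

By (5), each $J_R$ extends to a Lipschitz function on $[0,\infty)\times\mathbb R^n$ with initial value $\varphi_0$. So does $J$ if $\Lambda$ is bounded on $\{|p|\le\ell\}$.

**Lemma 6.** *Assume the hypothesis of Theorem 1. Fix $t_0>0$, $x_0$ and $\delta>0$, and put*
$$\alpha_p(y)=J(t_0,x_0)-\delta+p\cdot(y-x_0)+t_0\Lambda(p).$$
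*There is a finite set $P\subset\{\Lambda<\infty\}$ with $\varphi_0\ge\min_{p\in P}\alpha_p$ on $\mathbb R^n$. Moreover, on $\{t>0\}$, $J$ is continuous and $J_R\downarrow J$ locally uniformly.*

*Proof.* By (5), for each $y$ there is $p$ with $\Lambda(p)<\infty$ and $\alpha_p<\varphi_0$ near $y$. Outside a large ball, use $p=0$ if $\varphi_0$ is coercive. If $\Lambda$ is finite near $0$, use instead the vectors $\pm\sigma e_i$ with $\sigma$ small, for which $\min\alpha_p\to-\infty$ at infinity. Compactness of the ball gives $P$.

It follows that $J(t,x)\ge\min_{p\in P}\{\alpha_p(x)-t\Lambda(p)\}$. The right side is continuous and equals $J(t_0,x_0)-\delta$ at $(t_0,x_0)$. So $J$ is lower semicontinuous. It is upper semicontinuous as an infimum of continuous functions.

For a decreasing family of continuous functions on a compact set, the maxima converge to the maximum of the limit. Hence (5) gives $J_R\downarrow J$ pointwise, and Dini's theorem applies. ∎

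**Proof of Theorem 1(c).** It remains to check the equation. By convexity,
$$J(t,x)\le J(t-h,x-hq)+h\Lambda^*(q)\qquad(0<h<t).$$
Suppose a $C^1$ function $\phi$ touches $\varphi$ from above at a point where $\varphi>0$. Then $\partial_t\phi+q\cdot\nabla\phi\le\Lambda^*(q)$ there for all $q$. Since $\Lambda^{**}=\Lambda$, we get $\partial_t\phi+\Lambda(\nabla\phi)\le0$.

Now let $\phi$ touch $\varphi$ from below at $(t,x)$. If $J(t,x)<0$, the derivatives of $\phi$ vanish there, and $\Lambda(0)\ge0$. If $J(t,x)\ge0$, take a minimizer $q$ in the definition of $J$. It exists because $\varphi_0$ or $\Lambda^*$ is coercive. Then
$$J(t-h,x-hq)\le J(t,x)-h\Lambda^*(q).$$
The right side is a convex combination of $J(t,x)$ and $\varphi_0(x-tq)$, so it is nonnegative. The same inequality therefore holds for $\varphi$. Hence $\partial_t\phi+q\cdot\nabla\phi\ge\Lambda^*(q)$, and so $\partial_t\phi+\Lambda(\nabla\phi)\ge0$.

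For finite $\Lambda$, uniqueness is the standard comparison principle for obstacle problems with a continuous Hamiltonian depending only on the gradient; see [13]. ∎

## 3. Basic inequalities

Since $1=D_t+\int_0^t(\kappa+ru_s)D_s\,ds$, we have
$$1-\mathcal T[u]=\mathbb E_v\Big[D_t\big(1-g_0(x-X_t,V_t)\big)+\kappa\int_0^tD_s(1-u_s)\,ds\Big].$$
So $\mathcal T[u]$ takes values in $[0,1]$ and is nondecreasing in $u$ and $g_0$. On bounded time intervals, $\|\mathcal T[u](t)-\mathcal T[u'](t)\|_\infty\le C\int_0^t\|u(s)-u'(s)\|_\infty ds$. Picard iteration gives a unique global solution.

Using $g\ge\mathcal T[0]$, then $g\ge\mathcal T[\rho\wedge\eta]$ for $\eta\in(0,1]$, and then $D_s\le e^{-\kappa s}$, we obtain
$$g(t,x,v)\ge e^{-\kappa t}\,\mathbb E_vg_0(x-X_t,V_t),\tag{6}$$
$$g(t,x,v)\ge b\,\mathbb E_v\int_0^te^{-(\kappa+r\eta)s}(\rho\wedge\eta)(t-s,x-X_s)\,ds,\tag{7}$$
$$g(t,x,v)\le e^{-\kappa t}\,\mathbb E_vg_0(x-X_t,V_t)+b\,\mathbb E_v\int_0^te^{-\kappa s}\rho(t-s,x-X_s)\,ds.\tag{8}$$

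Extend all functions by $0$ for $t<0$. Let $\rho_{\rm in}$ be the $\mu$-average of the right side of (6). By (8), $\rho\le\rho_{\rm in}+K*\rho$. Since $\rho\le1$ and $K^{*j}(\{s\le t\})\le(bt)^j/j!$, iteration gives
$$\rho\le\sum_{j\ge0}K^{*j}*\rho_{\rm in}.\tag{9}$$

Define $G_p(\cdot,v)=k_p(\cdot,v)*\sum_{j\ge0}(b\bar k_p)^{*j}$, with convolutions in time. Let $\bar G_p$ be its $\mu$-average.

**Lemma 7.** *If $g_0\le\sum_ia_ie^{-p_i\cdot x}$, a countable sum with $a_i>0$, then $g\le\sum_ia_ie^{-p_i\cdot x}G_{p_i}(t,v)$. For $\lambda>\Lambda(p)$,*
$$\int_0^\infty e^{-\lambda t}\bar G_p(t)\,dt<\infty,\qquad e^{-\lambda t}G_p(t,v)\le\frac{\sup_se^{-\lambda s}k_p(s,v)}{1-\Phi(\lambda,p)}.\tag{10}$$
*The second bound also holds for $\bar G_p$, with $\bar k_p$ in place of $k_p$.*

*Proof.* Insert the bound on $g_0$ into (9), and the result into (8). For (10), note that $\sum_j(b\bar k_p)^{*j}$ has Laplace transform $(1-\Phi(\lambda,p))^{-1}$. ∎

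## 4. A lower bound with polynomial loss

We need a small-ball estimate that is uniform over all step distributions. For random signed sums, such a bound is due to Beck [14]. The test function below is of the type used in linear programming bounds for sphere packing [15].

**Lemma 8.** *For each $d$ there are $c_d,C_d>0$ with the following property. If $\zeta_i$ are i.i.d. centered vectors in $\mathbb R^d$ with $|\zeta_i|\le1$, then for all $N\ge1$,*
$$\mathbb P(|\zeta_1+\dots+\zeta_N|\le C_d)\ge c_dN^{-d/2}.$$

*Proof.* Put $a(\xi)=(1-|\xi|^2)_+$, $w=a^3\in C_c^2$ and $\beta=d+4$. A computation gives
$$\Delta w+\beta^2w=a\big((\beta a-3)^2+15\big).$$
So $F=w*(\Delta w+\beta^2w)$ is continuous, nonnegative, supported in $\{|\xi|\le2\}$, and positive on $\{|\xi|\le1\}$. Since $\hat w$ is real,
$$\hat F(x):=\int F(\xi)e^{i\xi\cdot x}d\xi=(\beta^2-|x|^2)\,\hat w(x)^2\le C\,\mathbf 1_{|x|\le\beta}.$$

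Let $0<\tau\le1/4$, $\chi(\xi)=\mathbb Ee^{i\tau\xi\cdot\zeta_1}$ and $\Theta(\xi)=\tau^2\,\mathbb E(\xi\cdot\zeta_1)^2$. For $|\xi|\le2$ we have $\Theta\le4\tau^2$, and Taylor's formula gives $|\chi-1+\Theta/2|\le\tau\Theta/3$. Hence $|\chi|\le e^{-\Theta/3}$ and $|\chi-e^{-\Theta/2}|\le\tau\Theta$. Therefore
$$|\chi^N-e^{-N\Theta/2}|\le\tau N\Theta\,e^{-(N-1)\Theta/3}\le5\tau e^{-N\Theta/4}.$$

Let $I_N=\int_{|\xi|\le1}e^{-N\Theta/2}d\xi$. Since $\Theta\le|\xi|^2$, we have $I_N\ge cN^{-d/2}$. Since $\Theta$ is a quadratic form,
$$\int_{|\xi|\le2}e^{-N\Theta/4}d\xi=2^d\int_{|\xi|\le1}e^{-N\Theta}d\xi\le2^dI_N.$$
Thus
$$\mathbb E\hat F\big(\tau(\zeta_1+\dots+\zeta_N)\big)=\int F\chi^N\ge\Big(\min_{|\xi|\le1}F-5\tau2^d\max F\Big)I_N.$$
Choose $\tau=\tau(d)$ so that the bracket is positive, and take $C_d=\beta/\tau$. ∎

**Proposition 9.** *Let $R\ge1$, $\lambda=\Lambda_R(p)$ and $q=\nabla\Lambda_R(p)$, with $|p|,|\lambda|,|q|\le B$. There is $C_1$, depending only on $n,r,B$ and $K_1$, such that every solution satisfies*
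$$\rho(t,x)\ge e^{-C_1R}(1+t)^{-(n+5)/2}\min\Big\{1,\ e^{-t\Lambda_R^*(q)}\inf_{\mathcal Q}\rho\Big\},$$
*where $\mathcal Q=\{(s,y):0\le s\le C_1R,\ |y-(x-tq)|\le C_1R\}$.*

*Proof.* Write $z=(t,x)$, and note that $\Lambda_R^*(q)=p\cdot q-\lambda$. Let $C_0$ be three times the radius given by Lemma 8 in dimension $n+1$. If $t\le(C_0+1)R$, then $z\in\mathcal Q$ for large $C_1$, and $t|\Lambda_R^*(q)|\le CR$. The claim is then immediate. So assume $t>(C_0+1)R$.

*Step 1: a tilted walk.* Let $Z_k=(S_k,Y_k)$ be the random walk from $0$ whose steps have law $e^{-\lambda s+p\cdot y}K_R(ds,dy)$. Differentiating $\Phi_R(\Lambda_R(p),p)=1$ shows that $\mathbb EZ_1=\bar s\,(1,q)$, where
$$e^{-2B}\int s\,dK_1\le\bar s\le R.$$
Set
$$\xi_k=\lambda S_k-p\cdot Y_k,\qquad N=\lfloor(t-C_0R)/\bar s\rfloor,\qquad \eta=\frac1{NR},\qquad \gamma=e^{-r/N}.$$
Then $1\le N\le Ct$.

*Step 2: iteration.* Let $u=\rho\wedge\eta$. Average (7) over $\mu$ and keep only $K_R$. For every $z'\in\mathbb R^{1+n}$ this gives
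$$u(z')\ge\min\big\{\eta,\ \gamma\,\mathbb E[e^{\xi_1}u(z'-Z_1)]\big\}.\tag{11}$$
We claim that for every $j\ge0$ and every $z'$,
$$u(z')\ge\gamma^j\,\mathbb E\min\Big\{\eta\min_{0\le k\le j}e^{\xi_k},\ e^{\xi_j}u(z'-Z_j)\Big\}.\tag{12}$$
The case $j=0$ is trivial. To pass from $j$ to $j+1$, insert (12) at the point $z'-Z_1$ into (11). Then use independence of the steps and the inequality $\min\{\eta,\gamma^{j+1}\mathbb EF\}\ge\gamma^{j+1}\mathbb E\min\{\eta,F\}$, valid for $F\ge0$.

*Step 3: a good event.* Let $E_0=\{|Z_N-\mathbb EZ_N|\le C_0R\}$. The centered steps have norm at most $3R$, so Lemma 8 gives $\mathbb P(E_0)\ge cN^{-(n+1)/2}$. Let
$$E=E_0\cap\{\xi_k\ge\tfrac kN\xi_N\text{ for }0\le k\le N\}.$$
We use the classical cyclic shift argument [16]. Cyclic shifts of the $N$ steps preserve their joint law and the event $E_0$. The shift that starts at a minimizer of $\xi_k-\frac kN\xi_N$ satisfies the additional condition in $E$. Hence
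$$\mathbb P(E)\ge\mathbb P(E_0)/N\ge cN^{-(n+3)/2}.$$

*Step 4: conclusion.* We have $C_0R\le t-N\bar s\le(C_0+1)R$. So on $E$,
$$0\le t-S_N\le CR,\qquad|Y_N-tq|\le CR,\qquad|\xi_N+t\Lambda_R^*(q)|\le CR.$$
In particular $z-Z_N\in\mathcal Q$ if $C_1$ is large. Also $\min_ke^{\xi_k}\ge\min\{1,e^{\xi_N}\}$ on $E$, and $u\ge\eta\rho$ everywhere. Now (12) with $j=N$ gives
$$\rho(z)\ge e^{-r}\,\eta\,\mathbb P(E)\,e^{-CR}\min\Big\{1,\ e^{-t\Lambda_R^*(q)}\inf_{\mathcal Q}\rho\Big\}.$$
Since $\eta=1/(NR)$ and $N\le Ct$, the claim follows. ∎

## 5. Convergence

### Proof of Theorem 1(a) and (b)

*Upper bound on $\varphi^\varepsilon$.* Fix $R$ and $\delta>0$, and let $(t,x)$ range over a compact subset of $\{t>0\}$. By Lemma 5,
$$J_R(t,x)=\varphi_0(y)+t\Lambda_R^*(q),\qquad y=x-tq,\quad q=\nabla\Lambda_R(p),\quad|p|\le\ell.$$
The points $y$ stay in a compact set. By a finite cover and the Lipschitz bound, there is $m>0$ such that each set $U_y=\{v:\psi(y,v)\le\varphi_0(y)+\delta\}$ has $\mu(U_y)\ge m$.

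Apply Proposition 9 at $(t/\varepsilon,x/\varepsilon)$. For $s\le C_1R$, stationarity and Markov's inequality give
$$\mathbb P_\mu\big(V_s\in U_y,\ |X_s|\le2m_1C_1R/m\big)\ge m/2.$$
By (6), $\inf_{\mathcal Q}\rho\ge ce^{-(\varphi_0(y)+\delta)/\varepsilon}$, with $c$ independent of $\varepsilon$. Thus for $\varepsilon\le1$,
$$\rho^\varepsilon(t,x)\ge c\,\varepsilon^{(n+5)/2}\exp\big(-(J_R(t,x)+\delta)_+/\varepsilon\big).\tag{13}$$
By (7) with $\eta=1$, for $\varepsilon\le t$,
$$e^{-\varphi^\varepsilon(t,x,v)/\varepsilon}\ge be^{-b}\,\pi(v)\inf\{\rho^\varepsilon(t-s,x-y):0\le s\le\varepsilon,\ |y|\le\varepsilon\}.$$
Take $R$ large and use Lemma 6. For small $\varepsilon$ we obtain $\varphi^\varepsilon\le\varphi+3\delta$ on $I\times\Omega\times\{\pi\ge\varepsilon\}$. Since $\pi>0$ everywhere, $\mu(\pi<\varepsilon)\to0$. By (A1), an admissible $W$ lies in $\{\pi\ge\varepsilon\}$ for small $\varepsilon$.

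*Lower bound on $\varphi^\varepsilon$.* Fix $(t_0,x_0)\in I\times\Omega$. Take $P$ from Lemma 6 and set $\lambda_p=\Lambda(p)+\delta/t_0$. Since $\psi\ge\varphi_0$, Lemma 7 gives
$$e^{-\varphi^\varepsilon(t,x,v)/\varepsilon}\le\sum_{p\in P}e^{-\alpha_p(x)/\varepsilon}\,G_p(t/\varepsilon,v).$$
By (10), the bound $G_p(t/\varepsilon,v)\le Ce^{\lambda_pt/\varepsilon}$ holds for all $t$ and all $v\in W$ if $W$ is admissible. In general, (10) and Markov's inequality show that it holds outside a set of $dt\otimes\mu$-measure $O(\varepsilon)$.

Near $(t_0,x_0)$ we have $\alpha_p(x)-\lambda_pt\ge J(t,x)-3\delta$. Cover $I\times\Omega$ by finitely many such neighbourhoods. For small $\varepsilon$ we obtain $\varphi^\varepsilon\ge J-4\delta$, in the sense of (a) or (b) respectively. Also $\varphi^\varepsilon\ge0$. This proves convergence.

*Necessity in (b).* Let $|v|\le v_{\max}$ on $V$. Then (A1) is automatic. Take $\psi=(a+p\cdot x)_+$ with $a>r+v_{\max}|p|$, so that $\varphi(1,0)=a-\Lambda(p)$. For $T=1/\varepsilon$, (6) gives $g(T,0,v)\ge e^{-aT}k_p(T,v)$. Uniform convergence therefore implies $\sup_Wk_p(T,\cdot)\le e^{(\Lambda(p)+o(1))T}$. Since $k_p$ is bounded for bounded times, (A2) follows. ∎

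Because solutions are monotone in the data, (a) and (b) extend to $\psi$ that are only uniformly continuous in $x$, uniformly in $v$. It suffices to approximate $\psi$ by inf-convolution in $x$.

### Proof of Theorem 2

The datum $\varphi_0(\varepsilon\,\cdot)/\varepsilon$ is again nonnegative and $\ell$-Lipschitz, and its associated function $J$ is $J(\varepsilon t,\varepsilon x)/\varepsilon$. So it suffices to treat $\varepsilon=1$, with constants independent of $\varphi_0$.

For $p$ and $\lambda_1\le\lambda_2$ in a bounded set,
$$\Phi_1(\lambda_1,p)-\Phi_1(\lambda_2,p)\ge c(\lambda_2-\lambda_1).\tag{14}$$
Since $K_1\le K_R\le K$, the same bound holds for every $\Phi_R$, and for $\Phi$ where it is finite.

*Step 1: upper bound on $g$.* Let $|p|\le\ell'$ and $\lambda=\Lambda(p)+1/(1+t)$. By (14), $1-\Phi(\lambda,p)\ge c/(1+t)$. So (10) and (G) give
$$G_p(t,v)\le C(1+t)e^{t\Lambda(p)}\qquad(v\in W),$$
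and likewise for $\bar G_p$.

For any vectors $p_j$, $j\in\mathbb Z^n$, with $|p_j|\le\ell'$, we have $e^{-\varphi_0(y)}\le C\sum_je^{-\varphi_0(j)-p_j\cdot(y-j)}$. Indeed, the lattice point nearest to $y$ suffices. By Lemma 7,
$$g(t,x,v)\le C(1+t)\sum_j\exp\big(-\varphi_0(j)-p_j\cdot(x-j)+t\Lambda(p_j)\big).$$

Fix $(t,x)$ and a large constant $C_2$. If $|x-j|\le C_2(1+t)$, let $p_j$ attain the maximum in (5) with $y=j$. The corresponding term is at most $e^{-J(t,x)}$. Otherwise take $p_j=\ell'(x-j)/|x-j|$. By (4), the exponent is then at most
$$-J(t,x)-(\ell'-\ell)|x-j|+Ct\le-J(t,x)-\tfrac12(\ell'-\ell)|x-j|.$$
Summing gives $g\le C(1+t)^{n+1}e^{-J}$ for $v\in W$, and the same bound for $\rho$. Since $g\le1$, we may replace $J$ by $\varphi$.

*Step 2: the truncation error.* The convex function $\Lambda$ is Lipschitz on a neighbourhood of $\{|p|\le\ell\}$. So by (G), for small $\sigma>0$ and all $|p|\le\ell$,
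$$\int e^{\sigma(s+|y|)}e^{-\Lambda(p)s+p\cdot y}\,dK\le\sum_{i,\pm}\Phi\big(\Lambda(p)-\sigma,\ p\pm n\sigma e_i\big)\le C.$$
Hence $\Phi(\cdot,p)$ is continuous at $\Lambda(p)$, which forces $\Phi(\Lambda(p),p)=1$. The same estimate then gives $1-\Phi_R(\Lambda(p),p)\le Ce^{-\sigma R}$. By (14), $\Lambda(p)-\Lambda_R(p)\le Ce^{-\sigma R}$. By (5),
$$J_R\le J+Cte^{-\sigma R}.$$

*Step 3: lower bound on $\rho$.* The convex functions $\Lambda_R$ lie between $\Lambda_1$ and $\Lambda$ on $\{|p|\le\ell'\}$. So $\Lambda_R$ and $\nabla\Lambda_R$ are bounded on $\{|p|\le\ell\}$, uniformly in $R$. Apply Proposition 9 with the minimizer $q$ for $J_R(t,x)$. The constant $C_1$ does not depend on $R$.

By (6) and Jensen's inequality, $\rho(s,y)\ge e^{-\kappa s-\varphi_0(y)-\ell m_1s}$. Thus $\inf_{\mathcal Q}\rho\ge e^{-\varphi_0(x-tq)-CR}$, and
$$-\log\rho(t,x)\le(J_R(t,x))_++CR+\tfrac{n+5}2\log(1+t).$$
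The choice $R=1+\sigma^{-1}\log(1+t)$ gives $-\log\rho\le\varphi+C\log(2+t)$.

*Step 4: lower bound on $g$.* By (G), $\mathbb E_v|X_s|\le C$ for $s\le1$ and $v\in W$. Also $\varphi$ is Lipschitz. For $t\ge1$, use (7) with $\eta=1$, restricted to $s\le1$, together with Step 3. For $t\le1$, use (6). In both cases Jensen's inequality gives $-\log g\le\varphi+C\log(2+t)$. ∎

### Proof of Corollary 4

Fix $\theta\in(\frac12,1)$. Since $\int e^{-r\theta s}dK=b/(\kappa+r\theta)>1$, there is $R_0$ with $\gamma:=\int e^{-r\theta s}dK_{R_0}>1$. Iterating (7) with $\eta=\theta$ gives, for $t\ge jR_0$,
$$\rho(t,x)\ge\min\big\{\theta,\ \gamma^j\inf\{\rho(t-s,x-y):0\le s\le jR_0,\ |y|\le jR_0\}\big\}.$$

On compact subsets of $\{J<0\}$, (13) and Lemma 6 give $\rho^\varepsilon\ge c\varepsilon^{(n+5)/2}$. Taking $j=\lceil C\log(1/\varepsilon)\rceil$ proves the first claim.

For the second, take $\varepsilon=1$. Theorem 2 gives the upper bound on $\rho$. It also gives $\rho\ge(2+t)^{-C}$ on $\{J\le0\}$. Take $j=\lceil C\log(2+t)/\log\gamma\rceil$. Since $J$ is Lipschitz and $J\ge-rt$, the cylinder above lies in $\{J<0\}$ whenever $J(t,x)\le-C'\log(2+t)$ with $C'$ large. Hence $\rho(t,x)\ge\theta$ there. ∎

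## 6. Proof of Theorem 3

**(a)** Put $h(p)=\Lambda(p)-r-p\cdot\bar v\ge0$ and $\tilde X_s=X_s-s\bar v$. Suppose $h(p)\le1$. Using $e^a\ge1+a+a_+^2/2$, we get
$$1\ge\Phi(\Lambda(p),p)\ge\frac b{b+h(p)}+\frac b2\int_0^\infty e^{-(b+1)s}\,\mathbb E_\mu(p\cdot\tilde X_s)_+^2\,ds.$$
The integral is lower semicontinuous and $2$-homogeneous in $p$. If it vanished for some $p\ne0$, the continuous centered process $p\cdot\tilde X_s$ would vanish identically. Then $p\cdot(v-\bar v)=0$ for $\mu$-a.e. $v$, which is excluded. So the integral is at least $c|p|^2$.

Hence $h(p)\ge\min\{1,c|p|^2\}$. Since $h$ is convex and $h(0)=0$, it follows that $h^*(q)\le C|q|^2$ for small $q$. For $|x-\bar v|\le\sqrt\varepsilon$,
$$J(1,x)\le r+\Lambda^*(x)=h^*(x-\bar v)\le C\varepsilon.$$

Integrating (9) in $x$ gives $\int\rho(t,x)dx\le e^{rt}\int g_0\,dx$. For our data this reads $\int\rho^\varepsilon(1,x)dx\le C\varepsilon^n$. So $\rho^\varepsilon(1,x)\le C\varepsilon^{n/2}$ at some $x$ with $|x-\bar v|\le\sqrt\varepsilon$. At that point, some $v\in W$ satisfies $e^{-\varphi^\varepsilon/\varepsilon}\le\rho^\varepsilon/\mu(W)$. This proves (a).

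**(b)** Take $A=0$, $\kappa=1$, $p=16b$ and $\psi=p\,x_+$. Let $\delta_j=2^{-j-2}$ for $j\ge1$. Choose $\varepsilon_j=1/T_j$ with $\varepsilon_j\le\delta_j$ and $\omega(\varepsilon_j)\le\delta_j$. Choose an even probability density $M$, positive on $(-1,1)$, such that
$$\int\frac{d\mu}{1-v}\le2,\qquad\mu(v>1-2\delta_j)\le\frac{e^{-pT_j}}{4bT_j}\quad\text{for all }j.$$
For this, put most of the mass near $0$ and let $M$ decay fast enough at $\pm1$.

Since $1\in\operatorname{supp}\mu$, we have $p-1\le\Lambda(p)\le p+r$. Also $\varphi(1,2)=2p-\Lambda(p)$. Let $\lambda_j=p(1-\delta_j)-1$. For $s\le T_j$, splitting the integral at $v=1-2\delta_j$ gives
$$e^{-\lambda_js}\bar k_p(s)\le\int e^{-ps(1-v)/2}d\mu+\frac1{4bT_j}.$$
The right side is at most $2$, and its integral over $[0,T_j]$ is at most $1/(2b)$. So $\bar G_p(T_j)\le4e^{\lambda_jT_j}$. Since $g_0\le e^{-px}$, Lemma 7 yields
$$-\varepsilon_j\log\rho^{\varepsilon_j}(1,2)-\varphi(1,2)\ge\Lambda(p)-\lambda_j-\varepsilon_j\log4\ge(p-\log4)\delta_j\ge\omega(\varepsilon_j).$$
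Finally, $\sup_v\varphi^\varepsilon\ge-\varepsilon\log\rho^\varepsilon$. ∎

## 7. Applications

### 7.1 Bouin's setting

*Under (H0) and (H4), $\Lambda=\mathcal H+r$, and (G) holds with $W=V$ for every $\ell$.*

Put $w=Q_p/M$, with $\int w\,d\mu=1$, and $\lambda=\mathcal H(p)+r$. The spectral problem in (H4) reads $(A-\kappa+p\cdot v)w+b=\lambda w$. The Feynman–Kac formula gives
$$w(v)=m(t)+b\int_0^te^{-\lambda s}k_p(s,v)\,ds,\qquad m(t)=\mathbb E_v\big[e^{-(\kappa+\lambda)t+p\cdot X_t}w(V_t)\big].$$
Hence $m'\le-\delta m$ with $\delta=b/\sup w$. Therefore
$$k_p(t,v)\le\frac{\sup w}{\inf w}\,e^{(\lambda-\delta)t}.$$
Letting $t\to\infty$ in the formula for $w$ and integrating in $v$ gives $\Phi(\lambda,p)=1$. So $\lambda=\Lambda(p)$. The bound is locally uniform in $p$, after reducing $\delta$, because $\Lambda$ is continuous and $k_{p'}\le e^{v_{\max}|p-p'|t}k_p$. Compactness gives (G).

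For small slopes, no spectral hypothesis is needed. If $\ell\sup_V|v-\bar v|<b$, then (G) holds with $W=V$ for every $A$, since $\Lambda(p)\ge r+p\cdot\bar v$.

### 7.2 Scattering operators

Let $V\subset\operatorname{supp}\mu$ and
$$Ag(v)=\int a(v,v')\big(g(v')-g(v)\big)\,\mu(dv'),$$
where $a\ge0$, $\mu$ is invariant, and $\Sigma(v)=\int a(v,v')\mu(dv')$ is bounded and continuous. The operator $Lf=\int\mathcal K(v,v')f(v')dv'-\Sigma f$ corresponds to $a=\mathcal K(v,v')/M(v)$.

*If $W$ is bounded and $a$ is bounded on $W\times V$, then $W$ is admissible.*

Condition (A1) follows by considering paths with no early jump. For (A2), let $\lambda>\Lambda(p)$ and $h(v)=p\cdot v-\Sigma(v)-\kappa$. Paths without jumps give $\bar k_p(t)\ge\int e^{th}d\mu$. Since $\Phi(\lambda,p)<\infty$, we get $h\le\lambda$ almost everywhere, hence everywhere by continuity. Conditioning on the first jump gives, for $v\in W$,
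$$k_p(t,v)\le e^{th(v)}+C\int_0^te^{sh(v)}\bar k_p(t-s)\,ds\le(1+C/b)\,e^{\lambda t}.$$

For $A=0$ and $\kappa=1$, we have $\Phi=b\int(1+\lambda-p\cdot v)^{-1}d\mu$ if $1+\lambda\ge\sup_Vp\cdot v$, and $\Phi=\infty$ otherwise. So (3) recovers the Hamiltonian of [3, 5], including its singular branch.

### 7.3 Fokker–Planck operators

Let $V=\mathbb R^n$, let $A$ be a nondegenerate diffusion operator with smooth coefficients, and let $M$ be continuous and positive. An example is $Lf=\nabla\cdot(\nabla f+f\nabla U)$ with $M=e^{-U}$ smooth.

*Every bounded $W$ is admissible.*

Condition (A1) follows from the usual exit-time estimate, as the coefficients are locally bounded. For (A2), put
$$u_j(t,v)=\mathbb E_v\exp\int_0^t\min(p\cdot V_s,j)\,ds.$$
On an open ball $W'\supset\overline W$, we have $\partial_tu_j\le Au_j+c_0u_j$, with $c_0\ge0$ independent of $j$. By Moser's local boundedness estimate [17, Ch. VI], nonnegative weak subsolutions of this equation satisfy
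$$\sup_Wu(t,\cdot)\le C\int_{t-1}^t\int_{W'}u\,dv\,ds.$$
Apply this to $u_j$ when $t\ge1$. When $t<1$, apply it to $(e^{-c_0t}u_j-1)_+$, extended by zero to negative times. Letting $j\to\infty$ and using $\inf_{W'}M>0$, we get
$$\sup_Wk_p(t,\cdot)\le C\mathbf 1_{t<1}+C\int_{(t-1)_+}^t\bar k_p(s)\,ds.$$
Since $\Phi(\lambda,p)<\infty$ for $\lambda>\Lambda(p)$, (A2) follows.

**The Gaussian case** [1, §6.2]. Let $A=\Delta-v\cdot\nabla$, $\kappa=0$ and $r>0$. Then $X_t$ is Gaussian, and
$$\log k_p(t,v)=(1-e^{-t})\,p\cdot v+|p|^2\int_0^t(1-e^{-s})^2ds,\qquad\log\bar k_p(t)=|p|^2(t-1+e^{-t}).$$
So $\Lambda(p)$ is the root $\lambda$ of
$$r\int_0^\infty\exp\big(-\lambda t+|p|^2(t-1+e^{-t})\big)\,dt=1.$$
It satisfies $|p|^2+re^{-|p|^2}\le\Lambda(p)\le|p|^2+r$. Hence (G) holds for every $\ell$ and every bounded $W$.

## 8. The linear case $r=\kappa=0$

In this case convergence under (H4) follows from the Gärtner–Ellis theorem [18]. The usual change of measure also gives a rate, which we do not claim is optimal.

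**Proposition 10.** *Let $r=\kappa=0$ and $W\neq\emptyset$. Suppose $\mathcal H\in C^2(\mathbb R^n)$, and that $\log k_p(t,v)-t\mathcal H(p)$ is bounded for $t\ge0$ and $v\in W$, locally uniformly in $p$. Define $J$ with $\Lambda=\mathcal H$. Then for well-prepared data,*
$$|\varphi^\varepsilon-J|\le C\sqrt{\varepsilon(t+\varepsilon)}\qquad\text{on }[0,\infty)\times\mathbb R^n\times W.$$

By the Feynman–Kac formula, the hypothesis holds with $W=V$ under (H0) and (H4). By Section 7.3, it holds for the Gaussian Fokker–Planck operator with $W$ bounded.

*Proof.* Take $\varepsilon=1$. The function $\mathcal H$ is convex, as a limit of convex functions. By (5), $J\le\varphi_0+Ct$. So Step 1 in the proof of Theorem 2, with $G_p=k_p$, gives $g\le C(1+t)^{n+1}e^{-J}$.

For the lower bound, take $q=\nabla\mathcal H(p)$ from Lemma 5. Let $\tilde{\mathbb P}$ have density $e^{p\cdot X_t}/k_p(t,v)$ with respect to $\mathbb P_v$. For $|\xi|=(1+t)^{-1/2}$, Taylor's formula for $\mathcal H$ gives $\tilde{\mathbb E}e^{\xi\cdot(X_t-tq)}\le C$. Hence $\tilde{\mathbb E}|X_t-tq|\le C\sqrt{1+t}$. By Jensen's inequality,
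$$g=\mathbb E_ve^{-\varphi_0(x-X_t)}\ge ce^{-J}\,\tilde{\mathbb E}e^{-2\ell|X_t-tq|}\ge e^{-J-C\sqrt{1+t}}.\qquad∎$$
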